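\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dP}{\,d\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
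\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\Lun}{\mathbf{L}^{\mathrm{un}}_\varepsilon}
\newcommand{\hlambda}{\hat{\lambda}}
\newcommand{\hvarphi}{\hat{\varphi}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sn}[1]{[\![#1]\!]_n}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\mycase}[1]{\medskip\noindent\underline{#1:}\ }

\title{A short proof of first-order spectral expansions for normalized graph Laplacians on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bae and Polonik recently obtained first-order expansions, with non-asymptotic remainder bounds, for the eigenvalues and eigenvectors of the symmetrically normalized Gaussian graph Laplacian of a uniform sample from a closed submanifold of Euclidean space. We give a short, self-contained proof of both expansions under the same conditions on the bandwidth and for eigenvalues of any multiplicity. The proof rests on the product formula for Gaussian kernels and on an elementary lemma about approximate eigenvectors. It also yields smaller remainders.
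\end{abstract}

\tableofcontents

\section{Introduction}

Laplacian eigenmaps \citep{BN03} and diffusion maps \citep{CL06} describe a point cloud through the low-lying spectrum of a graph Laplacian. For points sampled from a manifold, this spectrum approximates that of the Laplace--Beltrami operator. Consistency was shown by \citet{BN06}, and rates of convergence were obtained by \citet{DWW21}, \citet{WR21}, \citet{CG22}, \citet{CW22} and \citet{Wahl24}, among others.

Results on fluctuations are more recent. \citet{LGLS25} proved a central limit theorem for simple eigenvalues of unnormalized graph Laplacians. \citet{BP26a} treated the symmetrically normalized Gaussian graph Laplacian and allowed multiple eigenvalues. Their two main theorems approximate the sum of the eigenvalues in a cluster, and a measure of alignment of the corresponding eigenvectors, by explicit empirical averages.

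Their proof, the only one we know of, is long. It compares the smoothed graph Laplacian with the heat semigroup through relative form bounds. It controls eigenfunctions by a Lipschitz estimate in the spirit of \citet{CGL22}, which requires a reflection coupling of random walks and gradient bounds for the heat kernel. It then applies the weighted perturbation theory of \citet{BP26b} on both sides of an intermediate, population-normalized matrix. Each of these last two comparisons produces a term of order $1/(\e\sqrt n)$, where $\e$ is the bandwidth, and the two terms cancel.

The purpose of this paper is to prove both theorems without any of these tools. Three observations make this possible.

First, a product of two Gaussian kernels is again Gaussian in the shared variable. This shows in a few lines that the $N$-th power of the smoothed affinity operator is within $O(N\e)$ of the Gaussian operator with bandwidth $N\e$. That single estimate gives both the convergence of the eigenvalues and the uniform convergence of the eigenfunctions.

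Second, by Bernstein's inequality, the influence function of the eigenvalues needs to be approximated only in $L^2$. An energy identity suffices for this, and no separate Lipschitz theory is needed.

Third, the population eigenfunctions, multiplied by the square root of the \emph{empirical} degree, are approximate eigenvectors of the graph Laplacian. Their quadratic forms give the first-order term directly, and the error is the square of their residual.

Several ingredients come from earlier work. The scheme of locating the spectrum roughly and then refining with test vectors is that of \citet{CG22} and \citet{CW22}, and the variance of the residual is computed as in \citet{Singer06}. \citet{LGLS25} also split an eigenvalue into a quadratic statistic and an error term. Our lemma on approximate eigenvectors is a trace version of the classical residual bounds of \citet{Kato49} and \citet{DK70}. The passage from kernel matrices to covariance operators follows \citet{RBD10} and \citet{Wahl24}. Iterates of the Gaussian kernel on a submanifold were studied by \citet{SWW07}, and \citet{BP26a} compare them with the heat kernel. On flat tori, where Gaussian kernels form an exact semigroup, \citet{WR21} proved uniform convergence of eigenfunctions at rate $\e$. We have not seen the comparison in Proposition~\ref{prop:smooth} elsewhere.

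Section~\ref{sec:prelim} collects notation and the standard results that we use, and Section~\ref{sec:main} states the theorems. Section~\ref{sec:smooth} contains the deterministic part of the proof and Section~\ref{sec:graph} the probabilistic part. Two elementary lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

\topic{Basic notation.}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\op$ for the operator norm on a Hilbert space, and $a\wedge b=\min\{a,b\}$. For a probability measure $\P$, we put $\P f=\int f\dP$ and let $\|\cdot\|_q$ and $\langle\cdot,\cdot\rangle$ be the norm of $L^q(\P)$ and the inner product of $L^2(\P)$. The empirical measure of an i.i.d.\ sample $X_1,\dots,X_n$ from $\P$ is $\P_n$, and $\sn{f}=(f(X_i))_{i\le n}$. On $\R^n$ we use the inner product $\langle u,v\rangle_n=n^{-1}\sum_iu_iv_i$ and its norm $\|\cdot\|_n$.

\topic{Manifolds.}
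Let $\M\subset\R^p$ be a smooth closed submanifold. Its Laplace--Beltrami operator $\Delta$ is taken to be non-negative, and $R>0$ denotes its reach. We use three standard facts.
\begin{itemize}
\item[(M1)] If $x,y\in\M$ and $\nu$ is normal to $\M$ at $x$, then $|\nu\cdot(y-x)|\le|\nu|\,|y-x|^2/(2R)$ \citep[Theorem~4.18]{Federer59}.
\item[(M2)] If $x,y\in\M$ and $|x-y|\le R/2$, then their geodesic distance is at most $2|x-y|$ \citep[Proposition~6.3]{NSW08}. Hence $|f(x)-f(y)|\le C\|f\|_{C^1}|x-y|$ for all $x,y\in\M$, with $C$ depending only on $R$.
\item[(M3)] If $f$ is a linear combination of eigenfunctions of $\Delta$ with eigenvalues at most $\Lambda$, then $\|f\|_{C^4}\le C_\Lambda\|f\|_2$. This follows from elliptic regularity and the Sobolev embedding.
\end{itemize}

\topic{Concentration inequalities.}
Let $s\ge1$. For the first two inequalities below, see \citet{BLM13}.
\begin{itemize}
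\item[(P1)] (Bernstein.) With probability at least $1-2e^{-s}$,
\[
|(\P_n-\P)f|\le2\|f\|_2\sqrt{s/n}+2\|f\|_\infty\,s/n .
\]
\item[(P2)] (Bounded differences.) If $\Phi$ takes values in $\ell^2$ and $\|\Phi\|_{\ell^2}\le B$, then $\|(\P_n-\P)\Phi\|_{\ell^2}\le B(1+\sqrt{2s})/\sqrt n$ with probability at least $1-e^{-s}$.
\item[(P3)] (Matrix Bernstein; \citealp{Minsker17}; \citealp[Theorem~7.7.1]{Tropp15}.) Let $H_i$ be independent, centered, symmetric random matrices with $\|H_i\|_\op\le B$ and $\sum_i\E H_i^2\preceq V$. For $t\ge\|V\|_\op^{1/2}+B/3$,
\[
\Pr\Big(\Big\|\sum_iH_i\Big\|_\op>t\Big)\le\frac{8\tr V}{\|V\|_\op}\exp\Big(-\frac{t^2/2}{\|V\|_\op+Bt/3}\Big).
\]
The same holds for operators on $\ell^2$: compress to the first $K$ coordinates and let $K\to\infty$.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Setting}

\begin{assumption}\label{assump}
The set $\M\subset\R^p$ is a smooth closed submanifold of dimension $d$ and volume one, $\P$ is its volume measure, and $X_1,\dots,X_n$ are independent with law $\P$.
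\end{assumption}

For $t>0$ and $x,y\in\R^p$, let
\[
g_t(x,y)=(4\pi t)^{-d/2}e^{-|x-y|^2/(4t)},\qquad
\bfG_tf(x)=\int_\M g_t(x,y)f(y)\dP(y),\qquad \rho_t=\bfG_t1 .
\]
Fix a bandwidth $\e>0$, and abbreviate $\rho=\rho_\e$ and $\hrho(x)=\P_ng_\e(x,\cdot)$. The graph Laplacian and the smoothed graph Laplacian are
\begin{align*}
\hat L&=\frac{I_n-\hat W}{\e},& \hat W&=\bigg(\frac{g_\e(X_i,X_{i'})}{n\sqrt{\hrho(X_i)\hrho(X_{i'})}}\bigg)_{i,i'\le n},\\
\bfL_\e&=\frac{\bfI-\bfW_\e}{\e},& \bfW_\e f&=\rho^{-1/2}\,\bfG_\e(\rho^{-1/2}f).
\end{align*}
Both $\hat W$ and $\bfW_\e$ are similar to Markov operators, and the Gaussian has a positive Fourier transform. Thus both are positive semi-definite with norm one, and the compact operator $\bfW_\e$ is injective.

We denote the eigenpairs of $\hat L$, $\bfL_\e$ and $\Delta$ by $(\hlambda_k,\hvarphi_k)$, $(\lambda_{k,\e},\phi_{k,\e})$ and $(\lambda_k,\phi_k)$. In each case the eigenvalues are listed in non-decreasing order with multiplicity, and the eigenvectors form an orthonormal basis, for $\langle\cdot,\cdot\rangle_n$ or $\langle\cdot,\cdot\rangle$ as appropriate. The eigenvalues of $\bfW_\e$ are $\mu_k=1-\e\lambda_{k,\e}\in(0,1]$. We fix $j\in\N$ and put
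\[
\cJ=\{k:\lambda_k=\lambda_j\},\qquad \gamma=1\wedge\min_{k\notin\cJ}|\lambda_k-\lambda_j| .
\]

\begin{definition}\label{def:const}
A positive constant is \emph{$\M$-dependent} if it is determined by the dimension, diameter, injectivity radius and reach of $\M$, and by bounds on its curvature tensor, its second fundamental form and their covariant derivatives. It is \emph{$(\M,\lambda_j)$-dependent} if it may also depend on $\lambda_j$, $\gamma$ and $|\cJ|$.
\end{definition}

The reach is not listed in Definition~3.2 of \citet{BP26a}, but dependence on it is unavoidable. Indeed, embedded curves of length one in $\R^3$ can approach a doubly traversed circle while all the other quantities stay bounded. For fixed small $\e$, their eigenvalues $\lambda_{2,\e}$ then approach a number close to $4\lambda_2$.

All remainders will be expressed through
\[
\cE_{n,\e}(\tau)=\e\sqrt{\frac{\log(3/\tau)}{n}}+\frac{\log(1/(\e\wedge\tau))}{n\e^{d/2+1}},\qquad 0<\tau<1 .
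\]

\subsection{Expansions of eigenvalues}

\begin{theorem}\label{thm:val}
There are $(\M,\lambda_j)$-dependent constants $r,C,C',C'',C'''$ with the following property. If $\e<r$, $n\e^{d/2+2}>C'''\log(1/\e)$ and $0<\tau<1$, then with probability at least $1-\tau-C'\exp(-C''n\e^{d/2+2})$,
\begin{align}
\bigg|\sum_{k\in\cJ}(\hlambda_k-\lambda_{k,\e})+(\P_n-\P)\sum_{k\in\cJ}\Delta(\phi_k^2)\bigg|&\le C\,\cE_{n,\e}(\tau),\label{eq:val1}\\
\bigg|\sum_{k\in\cJ}(\hlambda_k-\lambda_j)+(\P_n-\P)\sum_{k\in\cJ}\Delta(\phi_k^2)\bigg|&\le C\big(\e+\cE_{n,\e}(\tau)\big).\label{eq:val2}
\end{align}
\end{theorem}

\begin{remark}
This implies Theorem~3.3 of \citet{BP26a}, which has the same hypotheses and probability but has, in place of $\cE_{n,\e}(\tau)$, the larger quantity
\begin{equation}\label{eq:BP}
\e^{5/6}\log(1/\e)\sqrt{\frac{\log(3/\tau)}{n}}+\frac{\log(1/(\e\wedge\tau))}{n\e^{d/2+2}}+\frac{\log^2(1/(\e\wedge\tau))}{n^2\e^{d+2}} .
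\end{equation}
With $\e=(K\log n/n)^{2/(d+4)}$ and $K$ large, \eqref{eq:val2} gives an eigenvalue error of order $(\log n/n)^{2/(d+4)}$. This recovers the rate of \citet{CW22}, whereas \eqref{eq:BP} leads to the exponent $2/(d+6)$.
\end{remark}

\subsection{Expansions of eigenvectors}

\begin{theorem}\label{thm:vec}
Under the conditions of Theorem~\ref{thm:val}, and with the same probability,
\begin{align}
\bigg|\sum_{k,\ell\in\cJ}\langle\hvarphi_k,\sn{\phi_{\ell,\e}}\rangle_n^2-|\cJ|-(\P_n-\P)\sum_{k\in\cJ}\phi_k^2\bigg|&\le C\,\cE_{n,\e}(\tau),\label{eq:vec1}\\
\bigg|\sum_{k,\ell\in\cJ}\langle\hvarphi_k,\sn{\phi_\ell}\rangle_n^2-|\cJ|-(\P_n-\P)\sum_{k\in\cJ}\phi_k^2\bigg|&\le C\big(\e^2+\cE_{n,\e}(\tau)\big).\label{eq:vec2}
\end{align}
\end{theorem}

This implies Theorem~3.9 of \citet{BP26a}. There the second term of $\cE_{n,\e}(\tau)$ is replaced by the last two terms of \eqref{eq:BP}, and the term $\e^2$ by $\e$.

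The two theorems, the classical central limit theorem and Slutsky's lemma give the following corollary. In it, $\mathscr{G}_\P$ is the centered Gaussian process with covariance $\P(fh)-\P f\,\P h$.

\begin{corollary}\label{cor:clt}
If $\e\to0$ and $n\e^{d+2}/\log^2(1/\e)\to\infty$, then
\[
\sqrt n\,\bigg(\sum_{k\in\cJ}(\hlambda_k-\lambda_{k,\e}),\ \sum_{k,\ell\in\cJ}\langle\hvarphi_k,\sn{\phi_{\ell,\e}}\rangle_n^2-|\cJ|\bigg)
\]
converges weakly to $\big(\mathscr{G}_\P(-\sum_{k\in\cJ}\Delta(\phi_k^2)),\ \mathscr{G}_\P(\sum_{k\in\cJ}\phi_k^2)\big)$.
\end{corollary}

\subsection{Discussion}

\topic{Range of bandwidths.}
The corresponding corollaries of \citet{BP26a} have $\e^{d+4}$ in place of $\e^{d+2}$. The theorem of \citet{LGLS25} concerns a different Laplacian and is centered at the mean. It covers the still wider range $n\e^{d/2+2}\gg\log^2n$, since their bandwidth corresponds to $\sqrt\e$. Like these works, we obtain no limit theorem centered at $\lambda_j$.

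\topic{Other kernels.}
The exact form of the kernel is used in Section~\ref{sec:gauss}, and its positive definiteness in Lemma~\ref{lem:conc}. The proof therefore does not cover, for example, indicator kernels.

\subsection{Outline of proofs}

Lemma~\ref{lem:quasi} concerns nearly orthonormal vectors $v_k$ whose residuals $\zeta_k=(A-\theta_k)v_k$ have size $\delta$. Given a spectral gap, it says that they lie within $O(\delta)$ of the spectral subspace of $A$, and that the sum of the corresponding eigenvalues is $\sum_k(\theta_k+\langle\zeta_k,v_k\rangle)+O(\delta^2)$. We apply it twice. In Section~\ref{sec:smooth}, $A=\bfL_\e$ and $v_k=\sqrt\rho\,\phi_k$, and the gap comes from Proposition~\ref{prop:smooth}. In Section~\ref{sec:graph}, $A=\hat L$ and $v_k=\sn{\sqrt{\hrho/\rho}\,\phi_{k,\e}}$, and the gap comes from (P3).

From now on, $C$ and the constants implicit in $O(\cdot)$ are $(\M,\lambda_j)$-dependent and may change from line to line. For functions, $O(\cdot)$ refers to the supremum norm. We always assume $\e<r$, where $r\le1/3$ is an $(\M,\lambda_j)$-dependent constant that we decrease finitely many times.

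\section{Spectral convergence of smoothed graph Laplacians}\label{sec:smooth}

We use the unnormalized operator
\[
\Lun f(x)=\frac{\rho f-\bfG_\e f}{\e}(x)=\frac1\e\int_\M g_\e(x,y)\big(f(x)-f(y)\big)\dP(y),
\]
which satisfies $\bfL_\e(\sqrt\rho\,f)=\rho^{-1/2}\,\Lun f$. The following expansion is classical \citep[Lemma~8]{CL06}. For completeness we prove it in Appendix~\ref{app:laplace}.

\begin{lemma}\label{lem:laplace}
There are $\M$-dependent constants $r$ and $C$ such that, for $\e<r$ and $f\in C^4(\M)$,
\[
\sup_{x\in\M}|\rho_\e(x)-1|\le C\e,\qquad \|\Lun f-\Delta f\|_\infty\le C\e\|f\|_{C^4}.
\]
\end{lemma}

In particular,
\begin{equation}\label{eq:consist}
\|\bfL_\e(\sqrt\rho\,f)-\Delta f\|_\infty\le C\e\|f\|_{C^4}.
\end{equation}

\subsection{Powers of the Gaussian kernel}\label{sec:gauss}

We first extend the upper bound on $\rho_s$ to points off the manifold. Up to notation, $\rho_s(z)$ is the Gaussian area functional of \citet{CM12}.

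\begin{lemma}\label{lem:off}
There are $\M$-dependent constants $r$ and $C$ such that $\rho_s(z)\le1+Cs$ for all $s<r$ and all $z\in\R^p$.
\end{lemma}

\begin{proof}
Let $x\in\M$ be a point nearest to $z$, and let $h=|z-x|$. If $h\ge R/2$, then $\rho_s(z)\le(4\pi s)^{-d/2}e^{-R^2/(16s)}\le1$ for small $s$. Otherwise put $\kappa=1-h/R\in[1/2,1]$. The vector $z-x$ is normal at $x$, so (M1) gives $|z-y|^2\ge h^2+\kappa|x-y|^2$ for $y\in\M$. Hence, by Lemma~\ref{lem:laplace},
\[
\rho_s(z)\le e^{-h^2/(4s)}\kappa^{-d/2}\rho_{s/\kappa}(x)\le e^{-h^2/(4s)+dh/R}(1+Cs)\le e^{d^2s/R^2}(1+Cs).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:smooth}
There are $\M$-dependent constants $t_*$ and $C$ such that, if $t=N\e\le t_*$ with $N\in\N$, then
\begin{equation}\label{eq:smooth}
\|f-\bfG_tf\|_q\le Ct\,\big(\|f\|_q+\|\bfL_\e f\|_q\big)\qquad\text{for }q\in\{2,\infty\}\text{ and }f\in L^q(\P).
\end{equation}
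\end{proposition}

\begin{proof}
Completing the square in $y$ gives the product formula
\[
g_\e(x,y)\,g_t(y,x')=g_{t+\e}(x,x')\,g_s(z,y),\qquad s=\frac{\e t}{\e+t},\quad z=\frac{tx+\e x'}{\e+t}.
\]
Since $s<\e$, Lemma~\ref{lem:off} yields
\[
\int_\M g_\e(x,y)\,g_t(y,x')\dP(y)\le(1+C\e)\,g_{t+\e}(x,x').
\]
Let $w_N$ be the kernel of $\bfW_\e^N$. We have $w_1\le(1+C\e)g_\e$, so by induction
\[
0\le w_N\le e^{Kt}g_t\qquad(t=N\e)
\]
for an $\M$-dependent constant $K$.

The two sides have nearly the same mass. Indeed, $\bfW_\e\sqrt\rho=\sqrt\rho$ implies that $\int w_i(x,y)\dP(y)=1+O(\e)$ uniformly in $x\in\M$ and $i\in\N$, while $\int g_t(x,y)\dP(y)=1+O(t)$. Integrating the inequality $|g_t-w_N|\le(e^{Kt}g_t-w_N)+(e^{Kt}-1)g_t$, we get
\[
\sup_{x\in\M}\int_\M|g_t(x,y)-w_N(x,y)|\dP(y)\le Ct .
\]
All these kernels are symmetric. By Schur's test, on both $L^2(\P)$ and $L^\infty(\P)$, the operator $\bfW_\e^N-\bfG_t$ has norm at most $Ct$ and every $\bfW_\e^i$ has norm at most $2$. The claim now follows from
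\[
f-\bfG_tf=(\bfW_\e^N-\bfG_t)f+\e\sum_{i=0}^{N-1}\bfW_\e^i\,\bfL_\e f.\qedhere
\]
\end{proof}

We use \eqref{eq:smooth} with $t$ small but independent of $\e$. More precisely, given $t_0\le t_*/2$ and $\e<t_0$, we take for $t$ a multiple of $\e$ in $[t_0,2t_0]$.

\subsection{Eigenvalues and eigenfunctions}

The case $q=2$ of \eqref{eq:smooth} locates the spectrum of $\bfL_\e$.

\begin{lemma}\label{lem:gap}
For $\e<r$, we have $|\lambda_{k,\e}-\lambda_j|\le\gamma/8$ if $k\in\cJ$, and $|\lambda_{k,\e}-\lambda_j|\ge7\gamma/8$ if $k\notin\cJ$.
\end{lemma}

\begin{proof}
Let $\bfS_\e=(\bfI+\bfL_\e)^{-1}$ and $\bfS=(\bfI+\Delta)^{-1}$. Let $\Pi_\Lambda$ be the projection onto the eigenfunctions of $\Delta$ with eigenvalues at most $\Lambda$. For a unit vector $h$ in its range, \eqref{eq:consist} and (M3) give $\|(\bfI+\bfL_\e)(\sqrt\rho\,\bfS h)-h\|_2\le C_\Lambda\e$. Applying $\bfS_\e$, we obtain
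\[
\|(\bfS_\e-\bfS)\Pi_\Lambda\|_\op\le C_\Lambda\e .
\]
Next, $\bfS_\e$ and $\bfL_\e\bfS_\e$ are contractions, so \eqref{eq:smooth} gives $\|(\bfI-\bfG_t)\bfS_\e\|_\op\le Ct$. Since $|\nabla_xg_t(x,y)|\le Ct^{-(d+1)/2}$, we also have
\[
\|(\bfI-\Pi_\Lambda)\bfG_tf\|_2\le\Lambda^{-1/2}\|\nabla\bfG_tf\|_2\le C\Lambda^{-1/2}t^{-(d+1)/2}\|f\|_2 .
\]
These two estimates bound $(\bfI-\Pi_\Lambda)\bfS_\e$, and hence its adjoint $\bfS_\e(\bfI-\Pi_\Lambda)$. Together with $\|\bfS(\bfI-\Pi_\Lambda)\|_\op\le\Lambda^{-1}$, this shows that
\[
\|\bfS_\e-\bfS\|_\op\le C_\Lambda\e+Ct+C\Lambda^{-1/2}t^{-(d+1)/2}+\Lambda^{-1}.
\]
Choosing first $t_0$, then $\Lambda$, and then $r$, we make the right-hand side smaller than $\gamma/(8(\lambda_j+2)^2)$. By the max-min principle, $|(1+\lambda_{k,\e})^{-1}-(1+\lambda_k)^{-1}|$ obeys the same bound for every $k$. The map $x\mapsto(1/x-1)\wedge(\lambda_j+1)$ has Lipschitz constant $(\lambda_j+2)^2$ on $(0,1]$. Therefore $\lambda_{k,\e}\wedge(\lambda_j+1)$ and $\lambda_k\wedge(\lambda_j+1)$ differ by at most $\gamma/8$, which implies both claims.
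\end{proof}

The case $q=\infty$ upgrades $L^2$ convergence of the eigenfunctions to uniform convergence.

\begin{theorem}\label{thm:pop}
For $\e<r$, the orthonormal basis $\{\phi_k\}_{k\in\cJ}$ of the $\lambda_j$-eigenspace of $\Delta$ can be chosen, depending on $\e$, so that
\[
|\lambda_{k,\e}-\lambda_j|\le C\e\quad\text{and}\quad\|\phi_{k,\e}-\phi_k\|_\infty\le C\e\qquad(k\in\cJ).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:consist}, (M3) and Lemma~\ref{lem:gap}, we may apply Lemma~\ref{lem:quasi}(c) with $A=\bfL_\e$, $v_k=\sqrt\rho\,\phi_k$, $\theta_k=\lambda_j$ and $\delta=C\e$. This proves the first bound. It also shows that, after an orthogonal change of basis, $\eta=\phi_{k,\e}-\sqrt\rho\,\phi_k$ satisfies $\|\eta\|_2\le C\e$.

The function $\eta$ is bounded, since $\phi_{k,\e}=\mu_k^{-1}\bfW_\e\phi_{k,\e}$ is continuous. By \eqref{eq:consist} and the first bound, $\bfL_\e\eta=\lambda_{k,\e}\eta+O(\e)$. Hence \eqref{eq:smooth} gives
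\[
\|\eta\|_\infty\le\|\bfG_t\eta\|_\infty+Ct\,(\|\eta\|_\infty+\e)\le t^{-d/2}\|\eta\|_2+Ct\,(\|\eta\|_\infty+\e).
\]
Choosing $t_0$ so that $Ct\le1/2$, we get $\|\eta\|_\infty\le C\e$. Finally, $\sqrt\rho\,\phi_k=\phi_k+O(\e)$.
\end{proof}

The quantities in Theorems~\ref{thm:val} and~\ref{thm:vec} are invariant under orthogonal changes of the basis $\{\phi_k\}_{k\in\cJ}$, so we use this basis from now on. For $k\in\cJ$, put $u_k=\phi_{k,\e}/\sqrt\rho$. Then
\begin{equation}\label{eq:u}
\bfG_\e u_k=\mu_k\rho\,u_k,\qquad \Lun u_k=\lambda_{k,\e}\,\rho\,u_k,\qquad u_k=\phi_k+O(\e).
\end{equation}
By (M2) and (M3), it follows that
\begin{equation}\label{eq:lip}
\|u_k\|_\infty\le C,\qquad |u_k(x)-u_k(y)|\le C(|x-y|+\e).
\end{equation}

\subsection{The influence function}

\begin{lemma}\label{lem:IF}
For $\e<r$ and $k\in\cJ$, the function $F_k=\mu_k\Lun(u_k^2)-\Delta(\phi_k^2)$ satisfies $\|F_k\|_2\le C\e$ and $\|F_k\|_\infty\le C$.
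\end{lemma}

\begin{proof}
Let $\Gamma(f)(x)=\e^{-1}\int g_\e(x,y)(f(x)-f(y))^2\dP(y)$. For each $x$, its square root is a seminorm in $f$, and
\[
\Lun(f^2)=2f\,\Lun f-\Gamma(f),\qquad \P\,\Gamma(f)=2\langle f,\Lun f\rangle .
\]
Put $\xi=u_k-\phi_k$. By \eqref{eq:u} and Lemma~\ref{lem:laplace}, both $\xi$ and $\Lun\xi$ are $O(\e)$, so $\P\,\Gamma(\xi)\le C\e^2$. Since $|x-y|^2g_\e\le C\e\,g_{2\e}$, the bound \eqref{eq:lip} and its analogue for $\phi_k$ show that $\Gamma(u_k)$ and $\Gamma(\phi_k)$ are $O(1)$. By the seminorm property, $\Gamma(\xi)=O(1)$ and $|\Gamma(u_k)-\Gamma(\phi_k)|\le C\sqrt{\Gamma(\xi)}$. Hence
\[
|\Lun(u_k^2)-\Lun(\phi_k^2)|\le C\e+C\sqrt{\Gamma(\xi)}
\]
pointwise. Since $\Lun(\phi_k^2)=\Delta(\phi_k^2)+O(\e)$ and $\mu_k=1+O(\e)$, the same bound holds for $|F_k|$. Both claims follow.
\end{proof}

\section{First-order expansions for graph Laplacians}\label{sec:graph}

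For $k\in\cJ$, define the kernels
\[
\psi_k(x,y)=\frac1\e\,g_\e(x,y)\big(\mu_ku_k(x)-u_k(y)\big),\qquad h_k(x,y)=u_k(x)\,\psi_k(x,y).
\]
The first identity in \eqref{eq:u} gives
\begin{equation}\label{eq:marg}
\int\psi_k(x,y)\dP(y)=0,\qquad
\int h_k(x,y)\dP(x)=\frac{\mu_k}{\e}\big(\bfG_\e(u_k^2)-\rho\,u_k^2\big)(y)=-\mu_k\Lun(u_k^2)(y).
\end{equation}
Our test vectors are $v_k=\sn{\sqrt{\hrho}\,u_k}$. Their residuals $\zeta_k=(\hat L-\lambda_{k,\e})v_k=(\mu_kv_k-\hat Wv_k)/\e$ satisfy
\begin{equation}\label{eq:res}
(\zeta_k)_i=\hrho(X_i)^{-1/2}\,\P_n\psi_k(X_i,\cdot),\qquad \langle\zeta_k,v_k\rangle_n=(\P_n\otimes\P_n)h_k .
\end{equation}

\subsection{Concentration bounds}

For a parameter $s\ge1$, let
\[
\delta=\sqrt{\frac{s+\log n}{n\e^{d/2+1}}}.
\]

\begin{lemma}\label{lem:conc}
Suppose that $\e<r$ and $\delta^2\le\e$. Then $\cJ\subset\{1,\dots,n\}$, and there is an $(\M,\lambda_j)$-dependent constant $C'\ge3$ such that, with probability at least $1-C'e^{-s}$, the following hold for all $k,\ell\in\cJ$:
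\begin{enumerate}
\item[(a)] $\max_i|\hrho(X_i)-\rho(X_i)|\le C\sqrt\e\,\delta$ and $\max_i|\P_n\psi_k(X_i,\cdot)|\le C\delta$;
\item[(b)] $\max_{i\le n}|\hlambda_i-\lambda_{i,\e}|\le C\delta/\sqrt\e$;
\item[(c)] $|(\P_n-\P)^{\otimes2}h_k|\le C\delta^2$;
\item[(d)] $|\P_n(\phi_{k,\e}\phi_{\ell,\e})-\delta_{k\ell}|\le C\delta$, where $\delta_{k\ell}$ is the Kronecker symbol;
\item[(e)] $|(\P_n-\P)F_k|+|(\P_n-\P)(\phi_{k,\e}^2-\phi_k^2)|\le C(\e\sqrt{s/n}+\delta^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B=\e^{-d/2}$ and $s'=s+\log n$. Then $Bs'/n=\e\delta^2$ and $n\ge B/\e^2$.

\mycase{1. Scalar averages}
Parts (d) and (e) follow from (P1), Theorem~\ref{thm:pop} and Lemma~\ref{lem:IF}, because $s/n\le\delta^2$.

For (a), consider a kernel with $|\psi|\le Cg_{2\e}$. Uniformly in $x$, we have $\|\psi(x,\cdot)\|_\infty\le CB$ and $\|\psi(x,\cdot)\|_2^2\le CB$. Condition on $X_i$ and apply (P1), with $s'$ in place of $s$, to the other $n-1$ points. The point $X_i$ itself contributes at most $CB/n$. By a union bound, with probability at least $1-2e^{-s}$,
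\[
\max_i|(\P_n-\P)\psi(X_i,\cdot)|\le C\big(\sqrt{Bs'/n}+Bs'/n\big)\le C\sqrt\e\,\delta .
\]
This applies to $\psi=g_\e$. It also applies to $\psi=\sqrt\e\,\psi_k$, because \eqref{eq:lip} and $\mu_k=1+O(\e)$ give $|\psi_k|\le C\e^{-1}(|x-y|+\e)g_\e\le C\e^{-1/2}g_{2\e}$. In view of \eqref{eq:marg}, this proves (a).

\mycase{2. Location of the eigenvalues}
Let $\Psi(x)=(\sqrt{\mu_i}\,\phi_{i,\e}(x))_{i\in\N}$. By Mercer's theorem,
\[
\langle\Psi(x),\Psi(y)\rangle_{\ell^2}=\frac{g_\e(x,y)}{\sqrt{\rho(x)\rho(y)}},\qquad\text{so}\qquad\|\Psi(x)\|_{\ell^2}^2\le B .
\]
The operator $\Sigma=\P(\Psi\otimes\Psi)=\diag(\mu_i)$ has norm one and trace at most $B$. Since $\mu_i\ge1/2$ for $i\le\max\cJ$, we get $\max\cJ\le2B\le n$.

Let $\hat\Sigma=\P_n(\Psi\otimes\Psi)$. Apply (P3) with $H_i=\Psi(X_i)\otimes\Psi(X_i)-\Sigma$, $V=nB\Sigma$ and $t=2(\sqrt{nBs'}+Bs')$. It gives $\|\hat\Sigma-\Sigma\|_\op\le C\sqrt\e\,\delta$ outside an event of probability $8Be^{-s'}\le8e^{-s}$. The non-zero eigenvalues of $\hat\Sigma$ are those of the Gram matrix
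\[
\big(n^{-1}\langle\Psi(X_i),\Psi(X_{i'})\rangle_{\ell^2}\big)_{i,i'\le n}=D\hat WD,\qquad D=\diag\Big(\sqrt{\hrho(X_i)/\rho(X_i)}\Big).
\]
By (a), $\|D\hat WD-\hat W\|_\op\le C\sqrt\e\,\delta$. Weyl's inequality, applied twice, shows that $|(1-\e\hlambda_i)-\mu_i|\le C\sqrt\e\,\delta$ for all $i\le n$. This is (b).

\mycase{3. The quadratic term}
Let $Y_f=(\P_n-\P)(f\sqrt\rho\,\Psi)\in\ell^2$. The Mercer representation of $g_\e$ gives
\[
(\P_n-\P)^{\otimes2}h_k=\frac1\e\Big(\mu_k\langle Y_{u_k^2},Y_1\rangle_{\ell^2}-\|Y_{u_k}\|_{\ell^2}^2\Big).
\]
For each $f\in\{1,u_k,u_k^2\}$, (P2) and \eqref{eq:lip} yield $\|Y_f\|_{\ell^2}\le C\sqrt{Bs/n}\le C\sqrt\e\,\delta$ with probability at least $1-e^{-s}$. This proves (c), and a union bound over the events above completes the proof.
\end{proof}

\subsection{Eigenvalues of graph Laplacians}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
\leavevmode

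\mycase{1. Choice of $s$}
Let $c\in(0,1]$ be a small $(\M,\lambda_j)$-dependent constant, to be fixed in Step~2. Put
\[
a=n\e^{d/2+2},\qquad s=\log(C'/\tau)\wedge(ca/2).
\]
By hypothesis, $a>C'''$ and $\log n\le\log a+(d/2+2)a/C'''$. If $C'''$ is large, it follows that $s\ge1$ and $\log n\le ca/2$, and so $\delta^2=\e(s+\log n)/a\le c\e$. Thus the conclusions of Lemma~\ref{lem:conc} hold with probability at least $1-\tau-C'e^{-ca/2}$, and we work on this event.

To remove the term $\log n$ from $\delta^2$, note that $\log x\le x$ gives
\[
\log n=2\log\big(\sqrt n\,\e^{d/2+2}\big)+(d+4)\log(1/\e)\le2\sqrt n\,\e^{d/2+2}+(d+4)\log(1/\e).
\]
Dividing by $n\e^{d/2+1}$ and using $s\le C\log(3/\tau)\le C\log(1/(\e\wedge\tau))$, we obtain
\begin{equation}\label{eq:rate}
\delta^2+\e\sqrt{s/n}\le C\,\cE_{n,\e}(\tau).
\end{equation}

\mycase{2. Approximate eigenvectors}
Fix $c$ so small that the bound in Lemma~\ref{lem:conc}(b) is at most $\gamma/4$. By Lemma~\ref{lem:gap}, we then have $|\hlambda_\ell-\lambda_{k,\e}|\ge\gamma/2$ for $k\in\cJ$ and $\ell\notin\cJ$. Lemma~\ref{lem:conc}(a) and \eqref{eq:res} give
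\begin{equation}\label{eq:close}
\|\zeta_k\|_n\le C\delta,\qquad \|v_k-\sn{\phi_{k,\e}}\|_n\le C\delta .
\end{equation}
With Lemma~\ref{lem:conc}(d), this implies $\langle v_k,v_\ell\rangle_n=\delta_{k\ell}+O(\delta)$. Since $\delta\le\sqrt r$, Lemma~\ref{lem:quasi} applies with $A=\hat L$ and $\theta_k=\lambda_{k,\e}$. Writing $\hat\Pi$ for the orthogonal projection onto the span of $\{\hvarphi_k\}_{k\in\cJ}$, we obtain
\begin{equation}\label{eq:two}
\|(I_n-\hat\Pi)v_k\|_n\le C\delta,\qquad
\sum_{k\in\cJ}(\hlambda_k-\lambda_{k,\e})=\sum_{k\in\cJ}(\P_n\otimes\P_n)h_k+O(\delta^2).
\end{equation}

\mycase{3. The linear term}
Write $\P_n=\P+(\P_n-\P)$ in both factors. By \eqref{eq:marg} and parts (c) and (e) of Lemma~\ref{lem:conc},
\begin{align*}
(\P_n\otimes\P_n)h_k&=-(\P_n-\P)\big(\mu_k\Lun(u_k^2)\big)+(\P_n-\P)^{\otimes2}h_k\\
&=-(\P_n-\P)\Delta(\phi_k^2)+O\big(\e\sqrt{s/n}+\delta^2\big).
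\end{align*}
Together with \eqref{eq:rate} and \eqref{eq:two}, this proves \eqref{eq:val1}. Since $|\lambda_{k,\e}-\lambda_j|\le C\e$ by Theorem~\ref{thm:pop}, \eqref{eq:val2} follows.
\end{proof}

\subsection{Eigenvectors of graph Laplacians}

\begin{proof}[Proof of Theorem~\ref{thm:vec}]
We work on the same event. For any $L^2(\P)$-normalized functions $f_\ell$, $\ell\in\cJ$, the Pythagorean theorem gives
\[
\sum_{k,\ell\in\cJ}\langle\hvarphi_k,\sn{f_\ell}\rangle_n^2-|\cJ|=(\P_n-\P)\sum_{\ell\in\cJ}f_\ell^2-\sum_{\ell\in\cJ}\|(I_n-\hat\Pi)\sn{f_\ell}\|_n^2 .
\]
For $f_\ell=\phi_{\ell,\e}$, the last sum is $O(\delta^2)$ by \eqref{eq:close} and \eqref{eq:two}. Then Lemma~\ref{lem:conc}(e) and \eqref{eq:rate} give \eqref{eq:vec1}. For $f_\ell=\phi_\ell$, the last sum is $O(\delta^2+\e^2)$, because $\|\phi_{\ell,\e}-\phi_\ell\|_\infty\le C\e$. This gives \eqref{eq:vec2}.
\end{proof}

\appendix

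\section{Proof of Lemma~\ref{lem:laplace}}\label{app:laplace}

Fix $x\in\M$ and use normal coordinates $y=\exp_x(v)$ on a ball $|v|<r_0$, where $r_0$ is small and $\M$-dependent. By (M2), $g_\e(x,y)=O(\e^2)$ outside this geodesic ball, so the rest of $\M$ may be ignored. All integrals below are over $|v|<r_0$.

Write $|x-y|^2=|v|^2-Q(v)$ and $d\P(y)=J(v)\,dv$. Taylor expansion gives $Q=Q_4+O(|v|^5)$ and $J=1+J_2+O(|v|^3)$, where $Q_4$ and $J_2$ are homogeneous polynomials of degrees four and two. We choose $r_0$ so that $0\le Q\le|v|^2/2$. Let $\bar g$ be the density of $N(0,2\e I_d)$. Then $g_\e(x,y)\dP(y)=\bar g(v)(1+\omega(v))\,dv$ with $\omega=Je^{Q/(4\e)}-1$. Since $Q_4$ and $J_2$ are even,
\[
|\omega(v)|\le C\Big(|v|^2+\frac{|v|^4}{\e}\Big)e^{|v|^2/(8\e)},\qquad
|\omega(v)-\omega(-v)|\le C\Big(|v|^3+\frac{|v|^5}{\e}\Big)e^{|v|^2/(8\e)} .
\]
The first bound gives $\int\bar g\,|\omega|=O(\e)$, and hence $\rho_\e(x)=1+O(\e)$.

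Now let $\|f\|_{C^4}\le1$ and $\tilde f(v)=f(\exp_xv)-f(x)$. Expanding $\tilde f$ to third order and using that odd moments vanish, we get $\int\bar g\tilde f=-\e\Delta f(x)+O(\e^2)$. Expanding it to first order and symmetrizing in $v$, we get
\[
\Big|\int\bar g\,\omega\tilde f\,\Big|\le C\int\bar g(v)\Big(|\omega(v)-\omega(-v)|\,|v|+|\omega(v)|\,|v|^2\Big)dv\le C\e^2 .
\]
Therefore $\Lun f(x)=-\e^{-1}\int\bar g(1+\omega)\tilde f+O(\e)=\Delta f(x)+O(\e)$. \qed

\section{Approximate eigenvectors}

\begin{lemma}\label{lem:quasi}
Let $A$ be a bounded self-adjoint operator on a real Hilbert space, with an orthonormal basis of eigenvectors $e_\ell$ and eigenvalues $\alpha_\ell$. Let $\cJ$ be a finite set of indices and $\Pi$ the orthogonal projection onto the span of $\{e_\ell\}_{\ell\in\cJ}$. For $k\in\cJ$, let $v_k$ be a vector, $\theta_k$ a real number, and $\zeta_k=(A-\theta_k)v_k$. Suppose that for some $\beta>0$ and all $k,k'\in\cJ$ and $\ell\notin\cJ$,
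\[
|\alpha_\ell-\theta_k|\ge\beta,\qquad\|\zeta_k\|\le\delta,\qquad|\langle v_k,v_{k'}\rangle-\delta_{kk'}|\le\delta .
\]
There are constants $\delta_0$ and $C$, depending only on $|\cJ|$ and $\beta$, such that the following hold if $\delta\le\delta_0$:
\begin{enumerate}
\item[(a)] $\|v_k-\Pi v_k\|\le\delta/\beta$ for $k\in\cJ$;
\item[(b)] $\big|\sum_{k\in\cJ}(\alpha_k-\theta_k)-\sum_{k\in\cJ}\langle\zeta_k,v_k\rangle\big|\le C\delta^2$;
\item[(c)] if all $\theta_k$ equal $\theta$, then there is an orthogonal matrix $U$ such that $|\alpha_i-\theta|\le C\delta$ and $\|e_i-\sum_{k\in\cJ}U_{ik}v_k\|\le C\delta$ for $i\in\cJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $\ell$ we have $\langle e_\ell,\zeta_k\rangle=(\alpha_\ell-\theta_k)\langle e_\ell,v_k\rangle$. Squaring and summing over $\ell\notin\cJ$ gives (a). For $\ell\in\cJ$, the same identity reads
\[
Z=A_\cJ V-V\Theta,
\]
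where $V=(\langle e_\ell,v_k\rangle)_{\ell,k\in\cJ}$, $Z=(\langle e_\ell,\zeta_k\rangle)_{\ell,k\in\cJ}=O(\delta)$, $A_\cJ=\diag(\alpha_k)_{k\in\cJ}$ and $\Theta=\diag(\theta_k)_{k\in\cJ}$.

By (a), $V^\top V=(\langle\Pi v_k,\Pi v_{k'}\rangle)_{k,k'}=I+O(\delta)$. The polar decomposition therefore gives $V=U+O(\delta)$ with $U$ orthogonal, and $V^{-1}=V^\top+O(\delta)$. Hence
\[
\tr A_\cJ-\tr\Theta=\tr(V^{-1}Z)=\tr(V^\top Z)+O(\delta^2)=\sum_{k\in\cJ}\langle\Pi v_k,\zeta_k\rangle+O(\delta^2),
\]
and (b) follows from (a). If $\Theta=\theta I$, then $A_\cJ-\theta I=ZV^{-1}=O(\delta)$. Moreover, $\sum_kU_{ik}\Pi v_k=\sum_{\ell\in\cJ}(UV^\top)_{i\ell}\,e_\ell$ is within $O(\delta)$ of $e_i$. Together with (a), this proves (c).
\end{proof}

\end{document}
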